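# A short proof of the Dawson–Li theorems on stochastic equations and flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawson and Li proved strong existence, pathwise uniqueness and comparison for nonnegative equations driven by white noise and Poisson measures. They used these results to construct branching flows and generalized Fleming–Viot flows, and proved a scaling limit connecting the two. We give short direct proofs of all three results. A single inequality yields existence, uniqueness and comparison, without weak solutions. A single supermartingale yields the regularity of both flows. We also remove a monotonicity hypothesis from the existence theorem.

## 1. Results

### 1.1. The equation

Let $W$ be a white noise and $N_0,N_1$ Poisson random measures, relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. They are independent, with intensities $ds\,\pi(du)$, $ds\,\mu_0(du)$, $ds\,\mu_1(du)$, where $\pi,\mu_0,\mu_1$ are $\sigma$-finite measures on Polish spaces. We seek nonnegative càdlàg solutions of

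$$
\begin{aligned}
X_t=X_0&+\int_0^t\!\!\int\sigma(X_{s-},u)\,W(ds,du)+\int_0^t b(X_{s-})\,ds\\
&+\int_0^t\!\!\int g_0(X_{s-},u)\,\tilde N_0(ds,du)+\int_0^t\!\!\int g_1(X_{s-},u)\,N_1(ds,du).
\end{aligned}\tag{1}
$$

A solution is *strong* if it is adapted to the augmented filtration of $X_0$ and the noises.

The coefficients are Borel and *admissible*: $\sigma(0,\cdot)=0$, $g_0(0,\cdot)=0$, $b(0)\ge0$ and $x+g_i(x,u)\ge0$. Moreover $b=b_1-b_2$, with $b_1,b_2$ continuous and $b_2$ nondecreasing. Write $l_i=g_i(x,u)-g_i(y,u)$, and use the conventions $1/0=\infty$ and $0\cdot\infty=0$.

The following are conditions (2.a)–(2.d) of [DL]. The last three are required for each integer $m\ge1$ and all $x,y\in[0,m]$.

**(a)** There is $K\ge 0$ with $b(x)+\int|g_1(x,\cdot)|\,d\mu_1\le K(1+x)$ for all $x\ge0$.

**(b)** $\int\sigma(x,\cdot)^2d\pi$ is bounded on $[0,m]$, and $|g_0(x,\cdot)|\le\bar g_m$, where $\int\bar g_m\wedge\bar g_m^2\,d\mu_0<\infty$.

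**(c)** $|b_1(x)-b_1(y)|+\int|l_1|\,d\mu_1\le r_m(|x-y|)$, where $r_m$ is nondecreasing and concave and $\int_{0+}1/r_m=\infty$.

**(d)** For a nondecreasing $\rho_m\ge0$ with $\int_{0+}\rho_m^{-2}=\infty$, and every $\kappa\ge1$,

$$
\int|\sigma(x,\cdot)-\sigma(y,\cdot)|^2d\pi\le\rho_m(|x-y|)^2,\qquad
\int d\mu_0\int_0^1\frac{(1-t)\,l_0^2\,1_{\{|l_0|\le\kappa\}}}{\rho_m(|x-y+tl_0|)^2}\,dt\le c(m,\kappa)<\infty .
$$

**Theorem 1.** *Assume (a)–(d).*

*(i) For every $\mathcal F_0$-measurable $X_0\ge0$, equation (1) has a strong solution, and pathwise uniqueness holds.*

*(ii) Let $(\sigma,b^*,g_0,g_1^*)$ also be admissible and satisfy (a)–(d), with $b\le b^*$ and $g_1\le g_1^*$. Suppose that, for each $u$, one of $x+g_1(x,u)$ and $x+g_1^*(x,u)$ is nondecreasing in $x$. If the corresponding solutions satisfy $X_0\le X_0^*$, then almost surely $X_t\le X^*_t$ for all $t$.*

This contains Theorems 2.1, 2.2, 2.3 and 2.5 of [DL]. Their existence theorem, Theorem 2.5, replaces (b) and (d) by the assumption that $g_0$ is nondecreasing in $x$ and

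$$\int|\sigma(x,\cdot)-\sigma(y,\cdot)|^2d\pi+\int|l_0|\wedge l_0^2\,d\mu_0\le\rho_m(|x-y|)^2.$$

That assumption gives (b) with $\bar g_m=g_0(m,\cdot)$. It also gives (d) with $c(m,\kappa)=\kappa$, because then $|x-y+tl_0|\ge|x-y|$.

### 1.2. The flows

One equation covers both flows. Fix a population size $k\in[1,\infty]$ and put $V=[0,k]\cap\mathbb R$. The other parameters are:

- constants $\sigma\ge0$ and $b\in\mathbb R$;
- a continuous nondecreasing function $\beta\ge0$ on $V$, with $\beta\le bk$ if $k<\infty$;
- a measure $\nu$ on $V\setminus\{0\}$ with $\int z\wedge z^2\,\nu(dz)<\infty$.

Let $W$ and $N$ have intensities $ds\,du$ and $ds\,\nu(dz)\,du$, where $u\in V\setminus\{0\}$. Put $q(x,u)=1_{\{u\le x\}}-(x\wedge k)/k$, the last term being $0$ if $k=\infty$. For $v\in V$ consider

$$
\begin{aligned}
X_t(v)=v&+\int_0^t[\beta(v)-bX_s(v)]\,ds+\sigma\int_0^t\!\!\int q(X_{s-}(v),u)\,W(ds,du)\\
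&+\int_0^t\!\!\iint z\,q(X_{s-}(v),u)\,\tilde N(ds,dz,du).
\end{aligned}\tag{2}
$$

For $k=\infty$ this is the flow of continuous-state branching processes with immigration (CBI processes). For $k=1$ and $\beta=b\gamma$ it is the generalized Fleming–Viot flow.

**Theorem 2** ([DL, Theorems 3.6 and 4.4]). *For each $v\in V$, equation (2) has a pathwise unique strong solution, with values in $V$. There is a version for which $v\mapsto X_\cdot(v)$ is nondecreasing, and is càdlàg for the topology of locally uniform convergence in $t$.*

For $a\in V$, let $X_t|_a$ be the measure on $[0,a]$ with distribution function $X_t(\cdot)$. Let $M[0,a]$ be the space of finite measures on $[0,a]$ with the weak topology.

**Theorem 3** ([DL, Theorems 5.5 and 5.8, Corollary 5.9]). *Let $X^k$, $k\in\mathbb N$, be flows with parameters $(k,\sigma_k,b_k,\beta_k,\nu_k)$, and let $X^\infty$ have parameters $(\infty,\sigma,b,\beta,\nu)$. Let $0\le a_1<\dots<a_n=a$. Suppose that $b_k\to b$, that $\beta_k\to\beta$ pointwise on $(0,a]\cup\{a_1\}$, and that*

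$$\sigma_k^2\delta_0+(z\wedge z^2)\nu_k(dz)\to\sigma^2\delta_0+(z\wedge z^2)\nu(dz)\quad\text{weakly on }[0,\infty).$$

*Then $(X^k|_{a_i})_{i\le n}$ converges in law to $(X^\infty|_{a_i})_{i\le n}$ in $D([0,\infty),\prod_iM[0,a_i])$. In particular the $n$-point motions converge.*

To compare with [DL], let $U$ be a Fleming–Viot flow with parameters $(\sigma',b',\gamma,\nu')$. Then $kU_{kt}(v/k)$ solves (2) with size $k$, $\sigma_k=k\sigma'$, $b_k=kb'$ and $\beta_k=b_k\eta_k$. Here $\eta_k(v)=k\gamma(v/k)$, and $\nu_k$ is the image of $\nu'$ under $z\mapsto kz$.

Dawson and Li assume that $\eta_k\to\eta$ weakly on $[0,a]$. This implies our hypothesis with $\beta=b\eta$, except possibly when $a_1=0<a$ and $\eta(0)>0$. In that case their hypothesis must be read as including convergence at $0$. For example, with no noise, $b_k=b=1$, $\eta_k(v)=1\wedge kv$ and $\eta\equiv1$, we have $X^k_t(0)=0$ but $X^\infty_t(0)=1-e^{-t}$.

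### 1.3. Previous proofs and what is new

Bertoin and Le Gall [BL1, BL2] constructed weak solution flows and proved a scaling limit for finite point motions. The existence proof in [DL] builds on Fu and Li [FL]. It starts from weak solutions of continuous equations and interlaces jumps. It then proves tightness, identifies the limit by martingale representation, and applies the Yamada–Watanabe theorem. The Fleming–Viot equation needs a second existence proof, since its jump kernel is not monotone.

Later work on related equations also goes through weak solutions: see Li–Mytnik [LM], Li–Pu [LP], Xi–Zhu [XZ] and, without jumps, Yu [Yu]. Li and Pu cover Fleming–Viot jumps by using the monotonicity of $x+g_0(x,u)$, an observation we borrow in §3. An exposition of the CBI case is in [Li].

Constructing solutions by Euler's scheme under non-Lipschitz conditions goes back to Yamada [Y]; see [GR, LT] for convergence rates. Zhao [Z] carried this out with jumps, assuming a linear drift, a nondecreasing square-integrable jump kernel and concave $\rho_m^2$. These assumptions exclude both the Fleming–Viot kernel and stable branching.

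The simplifications here are as follows.

1. **Theorem 1 comes from one inequality, (7).** We put the Euler error into the argument of the smooth test function, rather than into the rough coefficients. The uniqueness estimate then proves existence as well, under (a)–(d) alone. No weak solution, interlacing, tightness, martingale representation or Yamada–Watanabe theorem is needed. We use only the classical test functions of [YW].

2. **Theorem 2 comes from the nonpositive correlation of disjoint increments.** This gives a bound of Chentsov's type [C] for both flows at once. It replaces the independent-increments argument, the Markov property in $v$, and the regularization lemma for Markov processes used in [DL].

3. **Theorem 3 comes from one computation with exponentials**, based on the CBI Laplace transform of [KW]. No measure-valued martingale problem is needed.

We use no result of [DL] or [FL]. We do not reprove the further properties of the flows given in [DL] (restarting at stopping times, the Markov property in $v$, the martingale problems), and we do not need them.

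Sections 2 and 3 use only basic stochastic calculus and *Osgood's lemma*: if $w\ge0$ is measurable and locally bounded, and $w(t)\le C\int_0^tr(w(s))\,ds$ with $r$ as in (c), then $w=0$.

## 2. Proof of Theorem 1

### 2.1. Notation

For a quadruple $H=(\sigma(\cdot),b,g_0(\cdot),g_1(\cdot))$ put

$$[H]=\int\sigma^2d\pi+|b|+\int|g_0|\wedge g_0^2\,d\mu_0+\int|g_1|\,d\mu_1 .$$

For predictable $H_s$, let $I(H)_t$ be the sum of the four integrals in (1) with these integrands. Writing $F(x)$ for the quadruple of coefficients at $x$, equation (1) reads $X=X_0+I(F(X_-))$.

Apply Doob's $L^2$ inequality to the $W$-integral and to the part of the $\tilde N_0$-integral where $|g_0|\le1$. Bound the remaining terms by their total variation. This gives

$$\mathbf E\sup_{t\le T}|I(H)_t|\le4\sqrt A+2A,\qquad A=\mathbf E\int_0^T[H_s]\,ds.\tag{3}$$

The drift in Itô's formula for $f(Z)$, where $Z=Z_0+I(H)$, is $\mathcal Gf(Z_{s-};H_s)$. Here $\mathcal G=\mathcal G_1+\mathcal G_2$, with

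$$
\begin{aligned}
\mathcal G_1f(z;H)&=bf'(z)+\int[f(z+g_1)-f(z)]\,d\mu_1,\\
\mathcal G_2f(z;H)&=\tfrac12f''(z)\int\sigma^2d\pi+\int[f(z+g_0)-f(z)-f'(z)g_0]\,d\mu_0 .
\end{aligned}
$$

Clearly $|\mathcal Gf|\le2(\|f'\|_\infty+\|f''\|_\infty)[H]$. Applied to $f(\cdot+h)-f$, this gives

$$|\mathcal Gf(z+h;H)-\mathcal Gf(z;H)|\le2|h|\,(\|f''\|_\infty+\|f'''\|_\infty)\,[H].\tag{4}$$

Fix $m$ and write $r=r_m$, $\rho=\rho_m$. The divergence conditions imply $r(0+)=\rho(0+)=0$. Since $\rho^{-2}$ is monotone and not integrable at $0$, for each $j\ge1$ there is a smooth probability density $\psi_j\le\rho^{-2}/j$ with compact support in $(0,1/j)$. Put $f_j(z)=\int(z-a)^+\psi_j(a)\,da$. Then

$$z^+-1/j\le f_j(z)\le z^+,\qquad0\le f_j'(z)\le1_{\{z>0\}},\qquad f_j''=\psi_j .$$

Suppose $Z=Z_0+I(H)$ with $Z_0\le0$ and $[H]$ bounded. By (3), the local martingale in Itô's formula for $f_j(Z)$ is a martingale. Hence

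$$\mathbf EZ_t^+\le\frac1j+\mathbf E\int_0^t\mathcal Gf_j(Z_s;H_s)\,ds.\tag{5}$$

### 2.2. The inequality

For $x\in\mathbb R$ put $\hat x=(x\vee0)\wedge m$ and $\hat F(x)=F(\hat x)$.

**Lemma 4.** *The quantities $[\hat F(x)]$ and $[\hat F(x)-\hat F(y)]$ are bounded, and the second tends to $0$ as $|x-y|\to0$. There are constants $\varepsilon_j\to0$ and $C_j<\infty$ such that, for all real $x,y,z$,*

$$\mathcal G_2f_j\big(x-y;\hat F(x)-\hat F(y)\big)\le\varepsilon_j,\tag{6}$$

$$\mathcal Gf_j\big(z;\hat F(x)-\hat F(y)\big)\le\varepsilon_j+r(|x-y|)+C_j|z-(x-y)|.\tag{7}$$

*Proof.* Evaluate $l_0,l_1$ at $(\hat x,\hat y)$. Boundedness follows from (a), (b) and the continuity of $b$. By (b),

$$\theta(\kappa):=\sup_{x,y}\int|l_0|1_{\{|l_0|>\kappa\}}d\mu_0\to0\qquad(\kappa\to\infty).$$

If $|x-y|\le\delta$, then (d) gives

$$\int l_0^21_{\{|l_0|\le\kappa\}}d\mu_0\le c(m,\kappa)\Big/\int_0^1\frac{1-t}{\rho(\delta+t\kappa)^2}\,dt,$$

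which tends to $0$ as $\delta\to0$. Together these show that the $g_0$-term of $[\hat F(x)-\hat F(y)]$ tends to $0$. The other terms do so by (c), (d) and the continuity of $b$.

For (6) we may assume $w:=\hat x-\hat y\ne0$. For $\mu_0$-almost every $u$, the function $t\mapsto w+tl_0$ has no zero in $(0,1)$, since a zero would make the inner integral in (d) infinite for large $\kappa$. So it keeps the sign of $w$. As $w$ lies between $0$ and $x-y$, it follows that $|x-y+tl_0|\ge|w+tl_0|$.

Where $|l_0|\le\kappa$, use Taylor's formula with integral remainder, $\psi_j\le\rho^{-2}/j$ and (d). Elsewhere use $0\le f_j'\le1$. Including the diffusion term, the left side of (6) is at most

$$\frac{1+c(m,\kappa)}j+\theta(\kappa).$$

Let $\varepsilon_j$ be the infimum of this expression over $\kappa$. Then $\varepsilon_j\to0$.

Finally, $f_j'(x-y)=0$ unless $x>y$, and in that case $b_2(\hat x)\ge b_2(\hat y)$. So (c) gives

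$$\mathcal G_1f_j\big(x-y;\hat F(x)-\hat F(y)\big)\le r(|x-y|).\tag{8}$$

Now (6), (8) and (4) give (7). ∎

### 2.3. Uniqueness and comparison

Write $\tau_m(X)=\inf\{t:X_t\ge m\}$. Suppose $X_0=Y_0$, and that $X,Y$ solve (1) up to and including $\tau=\tau_m(X)\wedge\tau_m(Y)$. Put $Z_t=(X-Y)_{t\wedge\tau}$. Apply (5) and (7) to $Z$ and to $-Z$, let $j\to\infty$, and use Jensen's inequality:

$$\mathbf E|Z_t|\le2\int_0^tr(\mathbf E|Z_s|)\,ds .$$

By Osgood's lemma, $X=Y$ on $[0,\tau]$. Letting $m\to\infty$ gives pathwise uniqueness.

For (ii), let $F^*$ be the second set of coefficients. We claim that for $x,y\in[0,m]$,

$$\mathcal G_1f_j\big(x-y;F(x)-F^*(y)\big)\le r((x-y)^+).$$

If $x\le y$, the hypotheses give $x+g_1(x,u)\le y+g_1^*(y,u)$, so the left side is $0$. If $x>y$, replacing $F^*$ by $F$ can only increase the left side, and (8) applies.

The $\mathcal G_2$-term is still bounded by (6). So, by (5), $Z=X-X^*$ stopped at $\tau_m(X)\wedge\tau_m(X^*)$ satisfies $\mathbf EZ_t^+\le\int_0^tr(\mathbf EZ_s^+)\,ds$. Hence $Z^+=0$, and (ii) follows as $m\to\infty$.

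### 2.4. Existence

Work in the augmented filtration of $X_0$ and the noises.

**The truncated equation.** Define the Euler scheme recursively by

$$X^n=X_0+I(\hat F(\xi^n)),\qquad\xi^n_s=X^n_{i/n}\quad\text{for }i/n<s\le(i+1)/n .$$

By (3), $\delta_n:=\sup_s\mathbf E|X^n_s-\xi^n_s|\to0$. Also by (3), the functions $w_{n,n'}(t)=\mathbf E|X^n_t-X^{n'}_t|$ are locally bounded, uniformly in $n,n'$. Apply (5) and (7) to $\pm(X^n-X^{n'})$, with $\delta=\delta_n+\delta_{n'}$:

$$w_{n,n'}(t)\le\frac2j+2\int_0^t\big[\varepsilon_j+r(w_{n,n'}(s)+\delta)+C_j\delta\big]\,ds .$$

Let $n,n'\to\infty$, using Fatou's lemma, and then let $j\to\infty$. The function $w=\limsup_{n,n'}w_{n,n'}$ satisfies $w(t)\le2\int_0^tr(w(s))\,ds$, so $w=0$.

Thus $\xi^n-X_0$ is Cauchy in $L^1([0,T]\times\Omega)$ for every $T$. Let $\xi-X_0$ be a predictable limit, and define $X=X_0+I(\hat F(\xi))$. By Lemma 4, bounded convergence and (3),

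$$\mathbf E\sup_{t\le T}|X^n_t-X_t|\to0 .$$

Therefore $\xi=X=X_-$ almost everywhere for $dt\otimes\mathbf P$, and $X=X_0+I(\hat F(X_-))$.

**Nonnegativity.** We have $\mathcal Gf_j(-x;-\hat F(x))\le0$ for every real $x$. For $x\ge0$ every term vanishes, because $x+g_i(\hat x,u)\ge0$. For $x<0$ we have $\hat F(x)=(0,b(0),0,g_1(0,\cdot))$, with $b(0)\ge0$ and $g_1(0,\cdot)\ge0$, and $f_j$ is nondecreasing. Applying (5) to $-X$ gives $X\ge0$.

**Removing the truncation.** Call this solution $X^{(m)}$. It solves (1) up to and including $\tau_m:=\tau_m(X^{(m)})$. By §2.3, $X^{(m+1)}=X^{(m)}$ on $[0,\tau_m]$, and the times $\tau_m$ are nondecreasing. By (a), $e^{-Kt}(1+X^{(m)}_t)/(1+X_0)$ is a nonnegative supermartingale, so

$$\mathbf P(\tau_m\le T\mid\mathcal F_0)\le e^{KT}\,\frac{1+X_0}{1+m}.\tag{9}$$

Hence $\tau_m\to\infty$, and the processes $X^{(m)}$ patch together into a strong solution. ∎

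## 3. Proof of Theorem 2

### 3.1. Existence and order

The coefficients of (2) are admissible and satisfy (a) and (c). Condition (b) holds with $\bar g_m=z$ if $k<\infty$, and with $\bar g_m=z1_{\{u\le m\}}$ if $k=\infty$.

For (d), take $\rho_m(s)^2=(1+\sigma^2)s$ and note that

$$\int|q(x,u)-q(y,u)|^2du\le|x-y|.$$

Since $z\le k$, the map $x\mapsto x+zq(x,u)$ is nondecreasing. Hence $|x-y+tl_0|\ge(1-t)|x-y|$. The double integral in (d) is therefore at most $\int z^2\nu(dz)$ if $k<\infty$, and at most $\int_{(0,\kappa]} z^2\nu(dz)$ if $k=\infty$.

Theorem 1 now gives unique strong solutions, with $X(v)\le X(w)$ almost surely for $v\le w$. If $k<\infty$, the constant $k$ solves the equation with drift $bk-bx$, so comparison also gives $X(v)\le k$.

### 3.2. Two disjoint increments are rarely both large

Fix $T$ and let $\|\cdot\|$ be the supremum norm on $[0,T]$. Put $h(v)=v+\beta(v)$. For $J=[v,w]\subset V$ write $Z^J=X(w)-X(v)$ and $h(J)=h(w)-h(v)$.

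**Lemma 5.** *There is $C=C(T,b)$ such that, for $\lambda>0$ and non-overlapping intervals $J,J'$,*

$$\mathbf P(\|Z^J\|>\lambda)\le\frac{C\,h(J)}\lambda,\qquad
\mathbf P(\|Z^J\|>\lambda,\ \|Z^{J'}\|>\lambda)\le\frac{C\,h(J)\,h(J')}{\lambda^2}.$$

*Proof.* By (2), the process

$$S^J_t=e^{bt}Z^J_t+(\beta(w)-\beta(v))\int_t^Te^{bs}ds,\qquad t\le T,$$

is a nonnegative local martingale. We have $Z^J\le CS^J$ and $S^J_0\le Ch(J)$. The first bound is then the maximal inequality.

The noise enters $Z^J$ through the integrand

$$q^J_s(u)=1_{\{X_{s-}(v)<u\le X_{s-}(w)\}}-Z^J_{s-}/k .$$

The indicators belonging to $J$ and $J'$ have disjoint supports. If $k=\infty$, this gives $[S^J,S^{J'}]=0$. If $k<\infty$, it gives

$$d\langle S^J,S^{J'}\rangle_t=-\frac{e^{2bt}}k\Big(\sigma^2+\int z^2\nu(dz)\Big)Z^J_tZ^{J'}_t\,dt\le0 .$$

Stop each of $S^J,S^{J'}$ at its own first entrance into $[\lambda,\infty)$. This stops their bracket at the earlier of the two times. By integration by parts, the product of the stopped processes is a nonnegative local supermartingale, hence a supermartingale. Its expectation at time $T$ gives

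$$\lambda^2\,\mathbf P(\|S^J\|>\lambda,\ \|S^{J'}\|>\lambda)\le S^J_0S^{J'}_0 .$$

The second bound follows. ∎

### 3.3. The càdlàg version

Let $D_n$ consist of the finite endpoints of $V$ and the points where $2^nh(v)$ is an integer. Call the closed intervals between consecutive points of $D_n$ the *cells of level $n$*. Each cell $J$ has $h(J)\le2^{-n}$ and splits into at most two cells of the next level. The set $D=\bigcup_n D_n$ is countable and dense, and almost surely $X(\cdot)$ is nondecreasing on $D$.

Call a cell $J$ of level $n$ *large* if $\|Z^J\|>2^{-n/4}$. A bounded interval meets $O(2^n)$ cells of level $n$. By Lemma 5, the probability that two adjacent ones are both large is

$$O(2^n\cdot4^{-n}\cdot2^{n/2})=O(2^{-n/2}).$$

By Borel–Cantelli, this happens for only finitely many $n$. Fix an outcome for which this holds for all bounded intervals and all integers $T$, and for which $X(\cdot)$ is nondecreasing on $D$.

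Take any $v\in[0,k)$, and let $J_n=[v_n,w_n]$ be the cell of level $n$ with $v_n\le v<w_n$. The norms $\|Z^{J_n}\|$ are nonincreasing. There are two cases.

- If they tend to $0$, then $X(w_n)$ is Cauchy, since $\|X(w_n)-X(w_{n'})\|\le\|Z^{J_n}\|$ for $n'\ge n$.
- Otherwise $J_n$ is eventually large. Either $w_n=w_{n-1}$, or $[w_n,w_{n-1}]$ is a cell adjacent to $J_n$. So eventually $\|X(w_{n-1})-X(w_n)\|\le2^{-n/4}$, and again $X(w_n)$ is Cauchy.

By monotonicity, $X(w)$ converges locally uniformly in time as $w\downarrow v$ through $D\cap(v,k)$. The symmetric argument gives left limits at every $v>0$.

Let $\tilde X(v)$ be the right limit, and put $\tilde X(k)=X(k)$ if $k<\infty$. Then $\tilde X$ is nondecreasing and càdlàg in $v$. By the first bound of Lemma 5 and the continuity of $h$, we have $\tilde X(v)=X(v)$ almost surely for each $v$. ∎

## 4. Proof of Theorem 3

We use two standard facts about weak convergence.

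- *Aldous's criterion* [A]. Adapted càdlàg $\mathbb R^p$-valued processes $Z^k$ are tight if the following hold for each $T$. The variables $\sup_{t\le T}|Z^k_t|$ are tight. Also $Z^k_{\tau_k+t_k}-Z^k_{\tau_k}\to0$ in probability, for all stopping times $\tau_k\le T$ and constants $0\le t_k\to0$.
- *Approximation* [B, Theorem 3.2]. In a separable metric space, suppose $U^k_\epsilon\Rightarrow U_\epsilon$ as $k\to\infty$ and $U_\epsilon\Rightarrow U$ as $\epsilon\to0$. If $\lim_{\epsilon\to0}\limsup_k\mathbf P(d(U^k_\epsilon,U^k)>\eta)=0$ for every $\eta>0$, then $U^k\Rightarrow U$.

Fix $v_1<\dots<v_p=a$ in $(0,a]\cup\{a_1\}$. For $a\le k\le\infty$ put

$$Z^k=\big(X^k(v_1),\,X^k(v_2)-X^k(v_1),\,\dots,\,X^k(v_p)-X^k(v_{p-1})\big).$$

Form $\alpha_k\in\mathbb R_+^p$ from $\beta_k$ in the same way, so that $\alpha_k\to\alpha_\infty$. We first show that $Z^k\Rightarrow Z^\infty$.

**Step 1: tightness.** Let $\tau^k_m=\tau_m(X^k(a))$. By (9),

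$$\sup_k\mathbf P(\tau^k_m\le T)\to0\qquad(m\to\infty).\tag{10}$$

We have $|q|\le1$, $\int|q(x,u)|\,du\le2x$ and $|zq|\wedge|zq|^2\le(z\wedge z^2)|q|$. So up to time $\tau^k_m$ the coefficients of each $X^k(v_i)$ have $[F]$ bounded uniformly in $k$. By (3), the increment of $Z^k_{\cdot\wedge\tau^k_m}$ over $[\tau_k,\tau_k+t_k]$ is $O(\sqrt{t_k})$ in $L^1$. Together with (10), this verifies Aldous's criterion.

**Step 2: finite-dimensional laws.** Put $\chi(y)=e^{-y}-1+y$ and

$$\phi_k(\theta)=b_k\theta+\tfrac12\sigma_k^2\theta^2+\int\chi(\theta z)\,\nu_k(dz),\qquad\theta\ge0 .$$

The function $\chi(\theta z)/(z\wedge z^2)$, given the value $\theta^2/2$ at $z=0$, is bounded and continuous in $z$. Hence $\phi_k\to\phi_\infty$ pointwise. The convergence is locally uniform, because $\phi_k(\theta)-b_k\theta$ is monotone and the limit is continuous.

Let $e_\lambda(x)=e^{-\lambda\cdot x}$ for $\lambda\in\mathbb R_+^p$. By Itô's formula, the drift of $e_\lambda(Z^k)$ at the state $x$ is

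$$L_ke_\lambda(x)=e_\lambda(x)\Big\{\lambda\cdot(b_kx-\alpha_k)+\frac{\sigma_k^2}2\int y(u)^2du+\iint\chi(zy(u))\,du\,\nu_k(dz)\Big\}.$$

Here $y=\sum_i\lambda_i1_{A_i}-c$, where $c=\lambda\cdot x/k$ and the $A_i$ are disjoint intervals of lengths $x_i$. For $k<\infty$ we have $\int y\,du=0$, and direct integration gives

$$\int y^2du=\sum_ix_i\lambda_i^2-kc^2,\qquad
\int\chi(zy)\,du=e^{zc}\Big[\sum_ix_i\chi(z\lambda_i)-k\chi(zc)\Big].$$

For bounded $x,\lambda$ and $z\le k$, the last expression equals $\sum_ix_i\chi(z\lambda_i)+O(z^2/k)$. Therefore, uniformly for bounded $x$ and $\lambda$,

$$L_ke_\lambda(x)=e_\lambda(x)\Big\{\sum_ix_i\phi_k(\lambda_i)-\alpha_k\cdot\lambda\Big\}+O\Big(\frac{\sigma_k^2}k+\int\frac{z^2}k\,\nu_k(dz)\Big).\tag{11}$$

The error tends to $0$. Indeed $z^2/k=(z\wedge z^2)(1\vee z)/k$, the factor $(1\vee z)/k$ is at most $1$ on $(0,k]$, and the measures $(z\wedge z^2)\nu_k$ are bounded and tight. For $k=\infty$, (11) holds with no error.

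The function $\phi_\infty$ is locally Lipschitz, vanishes at $0$, and satisfies $\phi_\infty(\theta)\ge b\theta$. So the equations $\lambda_i'(s)=-\phi_\infty(\lambda_i(s))$, $\lambda_i(0)=\lambda_i$, have global nonnegative solutions. Fix $t$, and for $s\le t$ set

$$G(s,x)=\exp\Big\{-x\cdot\lambda(t-s)-\int_0^{t-s}\alpha_\infty\cdot\lambda(s')\,ds'\Big\}\in(0,1].$$

By (11), $(\partial_s+L_k)G\to0$ uniformly for $s\le t$ and bounded $x$, and $(\partial_s+L_\infty)G=0$. Itô's formula, stopped at $\tau^k_m$, gives

$$\mathbf E\Big|\mathbf E\big[e^{-\lambda\cdot Z^k_t}\mid\mathcal F_s\big]-G(s,Z^k_s)\Big|\le t\sup|(\partial_s+L_k)G|+2\,\mathbf P(\tau^k_m\le t),$$

where the supremum is over times in $[0,t]$ and states with $\sum_i x_i\le m$.

By (10), the left side tends to $0$ as $k\to\infty$, and it equals $0$ for $k=\infty$. Now $G(s,\cdot)$ is a constant times an exponential, and $Z^k_0=Z^\infty_0$. Condition successively at the times $t_{l-1},\dots,t_1,0$. This shows that the joint Laplace transform of $(Z^k_{t_1},\dots,Z^k_{t_l})$ converges to that of $(Z^\infty_{t_1},\dots,Z^\infty_{t_l})$, for any $t_1<\dots<t_l$. With Step 1, we obtain $Z^k\Rightarrow Z^\infty$.

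(The identity for $k=\infty$ also says that the increments of the branching flow are independent CBI processes, as in [DL, Theorems 3.1–3.3].)

**Step 3: measures.** Given $\epsilon>0$, choose the $v_i$ to include $a_1,\dots,a_n$, with $v_1\le\epsilon$ and all gaps at most $\epsilon$. Replace $X^k_t|_{a_j}$ by

$$\sum_{i:\,v_i\le a_j}(Z^k_t)_i\,\delta_{v_i}.$$

These measures are continuous functions of $Z^k_t$, so the corresponding processes converge jointly in law.

No mass has moved by more than $\epsilon$. In the bounded-Lipschitz metric, which metrizes $M[0,a_j]$, the error on $[0,T]$ is thus at most $\epsilon\sup_{t\le T}X^k_t(a)$. In particular the measure-valued paths are càdlàg, being locally uniform limits of càdlàg paths. By (10), the error tends to $0$ in probability as $\epsilon\to0$, uniformly in $k\le\infty$. The approximation theorem gives the stated convergence, and taking total masses gives convergence of the $n$-point motions. ∎
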